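# Energy-entangled interferometry at the quantum limit under arbitrary loss and background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference of highly non-degenerate energy-entangled photons resolves nanometer delays, and its fringes withstand loss or background taken separately. We show that the two together defeat coincidence detection. When the transmission $\eta$ is below the background occupation $n_B$, passive coincidence interferometers fed by weak down-converted light obtain at most about $\eta^2\Delta\omega^2/(\eta+n_B)$ of delay information per photon, where $\Delta\omega$ is the detuning. We remove this limit with a static receiver in which the returned light is amplified and then upconverts the reference photons in a cavity. With the same light and a long enough coherence time, the visibility approaches one and the information approaches $\eta\Delta\omega^2/(1+n_B)$, an improvement that grows without bound with loss. The receiver needs no strong nonlinearity, local oscillator or feed-forward. With pairs entangled with one another, it reaches the quantum limit for beat-note measurements, $\eta\Delta\omega^2/(1+n_B-\eta)$. All results are analytical.

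## I. Introduction

Two-photon interference [1] becomes a sensitive probe of delay when the photons are entangled in energy, because the coincidence rate then oscillates at their difference frequency [2]. Lualdi *et al.* [3] raised this frequency to 177 THz with pairs at 810 and 1550 nm, and obtained nanometer resolution from $O(10^4)$ detected pairs. In separate tests, their fringes withstood imbalanced loss and optical background. Later work has extended the range of such measurements by spectral resolution [4] and analyzed loss-independent operation with four detectors [5]. All of these instruments count coincidences. A background photon arriving in the mode of a lost probe photon therefore produces a false event, however fast the detectors are.

Quantum illumination shows that entanglement over many modes can reject such photons [6]. Sum-frequency generation (SFG) performs the required joint measurement [7], but is very inefficient for single pairs, even in a cavity [8]. The optimal SFG receiver of Ref. [9] assumes unit efficiency. Parametric receivers [10] avoid this assumption but must follow the carrier phase. Closest to our work is correlation-to-displacement conversion [11–14], which heterodynes the whole returned band and uses the record to program a mode selector acting on the stored reference. It tolerates phase noise [13], but its phase information falls short of the known upper bound [15] by a factor $1-\eta/(1+n_B)$ [11].

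Here we prove a limit on coincidence interferometry and give a receiver that exceeds it using the same light. We then show that this receiver, given a suitable probe, also closes the remaining gap to the upper bound. The design borrows three ideas: an amplifier can replace measurement and feed-forward [16], a chaotic field can drive selective frequency conversion [17], and a cavity can make that conversion efficient [14,18]. Our contributions are to use the amplified *return* as the drive, to solve the resulting interferometer, and to establish its optimality.

## II. Results

### A. Theoretical description

Divide the measurement into $J$ time bins of duration $1/B$, where $B\ll\Delta\omega=\omega_1-\omega_2$ is the photon bandwidth. Let $s_{ij}$ be the sample-arm mode of frequency $\omega_i$ in bin $j$, and $r_{ij}$ its reference-arm partner of the other color. Continuous-wave spontaneous parametric down-conversion (SPDC) prepares each $(s_{ij},r_{ij})$ in a two-mode squeezed vacuum with $N_S$ photons per mode. The one-pair component is the energy-entangled state of Ref. [3], with its time structure made explicit:

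$$
\frac{|1\rangle+|2\rangle}{\sqrt2},\qquad |i\rangle=\frac1{\sqrt J}\sum_{j=1}^J s_{ij}^\dagger r_{ij}^\dagger|0\rangle . \tag{1}
$$

For a delay $|\tau|\ll1/B$, the sample arm acts as

$$
s_{ij}\to\sqrt\eta\,e^{i(\theta_j+\omega_i\tau)}s_{ij}+\sqrt{1-\eta}\,e_{ij},\qquad 0<\eta<1. \tag{2}
$$

The thermal modes $e_{ij}$ add $n_B$ photons per output mode. The carrier phase $\theta_j$ is common to both colors and includes pump phase noise. Its overall offset is uniformly random, so that only the beat note carries the delay, as in Ref. [3]. We say that it is coherent over $L$ bins if

$$
\frac1J\sum_{j=k+1}^{J}\mathbb E\cos(\theta_j-\theta_{j-k})\ge\max(0,1-k/L)\quad\text{for all }k\ge0. \tag{3}
$$

A constant phase has $L=J$. Phase diffusion with correlation $e^{-k/L_c}$ satisfies Eq. 3 with $1/L=1/J+1/L_c$.

Equation 2 is equivalent to pure loss with transmission

$$
\eta'=\frac{\eta}{1+n_B}, \tag{4}
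$$

followed by a quantum-limited amplifier of gain $1+n_B$. Indeed, both Gaussian channels have the same amplitude gain and added noise.

If $\mu$ photons on average enter the sample arm and a statistic $Z$ is recorded, the resolution is

$$
\sigma_\tau=\frac1{\sqrt{\mu\mathcal I}},\qquad \mathcal I=\frac{(\partial_\tau\langle Z\rangle)^2}{\mu\operatorname{Var}Z}. \tag{5}
$$

The information per photon $\mathcal I$ is at most $Q/\mu$, where $Q$ is the quantum Fisher information. Without background, the ideal interferometer of Ref. [3] has $\mathcal I=\eta\Delta\omega^2$.

Two limits frame the problem (see Materials and Methods). The first concerns continuous-wave SPDC with any spectrum in $[\omega_2,\omega_1]$ and at most $N_S$ photons per mode. Send both arms through any passive linear network with vacuum auxiliary inputs, and count photons with arbitrary mode resolution. If $\eta\le n_B$, every linear combination of singles and twofold coincidences obeys

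$$
\mathcal I\le\frac{\tilde\eta^2\Delta\omega^2}{\tilde\eta+n_B},\qquad\tilde\eta=\eta(1+N_S). \tag{6}
$$

Over many repetitions, linearization extends this bound to smooth functions of these counts, such as normalized coincidence probabilities and fringe fits.

The second limit holds for every single-pass probe in this band, with any reference system and any measurement:

$$
\mathcal I\le\frac{\eta'\Delta\omega^2}{1-\eta'}=\frac{\eta\Delta\omega^2}{1+n_B-\eta}. \tag{7}
$$

This is the beat-note form of a known bound [15].

### B. Proposed setup

We keep the source geometry and the two arms of Ref. [3], and replace the final beamsplitter and coincidence logic with three stages.

First, each color leaving the sample arm passes through a quantum-limited phase-insensitive amplifier of gain $G$. The reference light is not amplified. The sample arm and amplifier together equal pure loss $\eta'$ followed by gain $\Gamma=G(1+n_B)$.

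Second, each amplified color meets its reference partner in a separate nonlinear crystal. A cavity around the crystal resonates one initially empty mode $c_i$ at $\omega_1+\omega_2$, which is 532 nm for the source of Ref. [3]. The inputs pass through once. Bin $j$ undergoes the three-wave interaction

$$
\exp\!\left[\lambda\left(s_{ij}r_{ij}c_i^\dagger-s_{ij}^\dagger r_{ij}^\dagger c_i\right)\right], \tag{8}
$$

after which the cavity couples to an empty output mode $o_{ij}$ with power transmission $\epsilon=1/M$. The cavity lifetime is thus about $M$ bins, and we take $1\le M\le L$. The conversion and decay rates are matched:

$$
\lambda^2\,\Gamma\,(1+\eta'N_S)=\epsilon . \tag{9}
$$

This condition fixes only the amplifier's output power. Any nonzero $\lambda$, however small, can be matched by raising $G$.

Third, the two cavity outputs interfere on a balanced beamsplitter with phase bias $\varphi$. Two detectors record total counts $n_\pm$. We write $Z=n_+-n_-$ and $\Phi=\Delta\omega\,\tau+\varphi$.

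The amplified field is mostly noise, but the reference field has a small component proportional to its complex conjugate. The product of the two has a steady phase and accumulates in the cavity. An unpaired reference photon, by contrast, converts with probability at most $1/M$. Background light alone cannot produce a count.

### C. Entanglement-enhanced quantum metrology

Define

$$
\beta=\left(1-\frac1{3M}\right)^2\left(1-\frac ML\right)^2,\qquad f=1+2N_S+192\,\eta'N_S(1+N_S). \tag{10}
$$

Consider the full SPDC state, including all multipair terms, in the limit of weak nonlinearity and high gain at fixed $M$. For every $\eta$ and $n_B$, the mean counts obey $\langle n_\pm\rangle\propto1\pm V\cos\Phi$, with

$$
V\ge\frac{\beta}{1+1/(\eta'M)} . \tag{11}
$$

At mid-fringe,

$$
\mathcal I\ge\frac{\eta\Delta\omega^2}{1+n_B}\;\frac{\beta^2}{f\,[1+1/(\eta'M)]}. \tag{12}
$$

Hence $V\to1$ and $\mathcal I\to\eta\Delta\omega^2/(1+n_B)$ when $1/\eta'\ll M\ll L$ and $N_S\ll1$. The improvement over Eq. 6 then tends to $(\eta+n_B)/[\eta(1+n_B)]$, which diverges as $\eta\to0$. Coincidence detection deteriorates near $\eta\sim n_B$, whereas this receiver works down to $\eta\sim(1+n_B)/L$.

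Table I evaluates these bounds at 40 dB of loss, using the detuning of Ref. [3] and approximately its bandwidth.

**Table I.** Bounds from Eqs. 6, 11 and 12 for a 1-s measurement with $\eta=10^{-4}$, $\Delta\omega=2\pi\times177$ THz, $B=2\times10^{11}\ \mathrm{s^{-1}}$ and $N_S=10^{-2}$, so that $\mu=4\times10^9$. We take $L=2\times10^6$ (10 μs) and $M=8\times10^4$ (0.4 μs). Both instruments have ideal components.

| $n_B$ | $c\sigma_\tau$, coincidences | $c\sigma_\tau$, this receiver | $V$ | Information ratio |
|---|---|---|---|---|
| $10^{-3}$ | ≥ 1.4 nm | ≤ 0.50 nm | ≥ 0.81 | ≥ 7.9 |
| $10^{-2}$ | ≥ 4.2 nm | ≤ 0.50 nm | ≥ 0.81 | ≥ 72 |
| $10^{-1}$ | ≥ 13 nm | ≤ 0.53 nm | ≥ 0.81 | ≥ 650 |

For individual pairs, the receiver can be solved at any gain. Send one pair in a window of $J=L$ bins with constant $\theta$, and set $N_S=0$ in Eq. 9. Let $\sigma_x,\sigma_y$ be Pauli operators on the span of $|1\rangle,|2\rangle$. The two clicks then have measurement operators

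$$
\Pi_\pm=\tfrac12\left[P\pm\eta'\mathcal C\,(\sigma_x\cos\Phi+\sigma_y\sin\Phi)\right], \tag{13}
$$

with constants $\mathcal C\ge\beta$ and $P\le\eta'+1/M$. For the state in Eq. 1, this gives Eqs. 11 and 12 with $f=1$.

Entanglement over many modes is necessary for this performance. Any probe with one sample photon and Schmidt rank $R$ obeys, for every receiver,

$$
\mathcal I\le\eta'\Delta\omega^2\left[1+\frac{(1-\eta')\,n_B}{\eta\,(R+1)}\right]^{-1}. \tag{14}
$$

Our receiver is therefore asymptotically optimal among all schemes using independent single-photon probes. At high loss, any such scheme needs $R\gtrsim n_B/\eta$ to approach it. Entanglement between the two colors alone ($R=2$) is insufficient.

Finally, send $n$ pairs in separate windows, emptying the cavities in between. The carrier phase may change arbitrarily from one window to the next. With the pairs' color qubits in the spin-squeezed state given in Materials and Methods,

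$$
\lim_{n\to\infty}\mathcal I\ge\frac{\eta'\beta^2\Delta\omega^2}{1-\eta'\beta^2+1/(\eta'M)}
\;\xrightarrow[\;M,\ L/M\to\infty\;]{}\;\frac{\eta\Delta\omega^2}{1+n_B-\eta}. \tag{15}
$$

The same receiver thus saturates Eq. 7 at every loss and background level.

## III. Discussion

The fringe of Ref. [3] can retain nearly full visibility when background photons far outnumber the returned probe photons in their own modes. In the limit of Eq. 15, the only effect of the background is to replace $\eta$ by $\eta/(1+n_B)$.

To compare with methods that do not count coincidences, note that a phase information of $4q$ per photon gives $\mathcal I=q\Delta\omega^2$ when the photons are shared equally between the colors. Laser homodyne detection has $q=\eta/(1+2n_B)$, and ideal quadrature squeezing raises this to $\eta/(1+2n_B-\eta)$. Both must track the carrier phase. Correlation-to-displacement conversion of SPDC light has [11]

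$$
q=\frac{\eta(1+N_S)}{1+n_B+N_S(2n_B+2-\eta)}\le\frac{\eta}{1+n_B}.
$$

Equation 12 approaches this last value without broadband heterodyne detection or a programmed mode selector. The limit in Eq. 15 exceeds all three whenever $n_B>0$. These margins are modest at high loss; the unbounded gain in that regime is over coincidence interferometry. If the carrier phase is known absolutely, a carrier-fringe measurement is a different task, to which Eq. 7 does not apply.

We report no experiment. Our model assumes a single cavity resonance, dispersion compensated over $B$, a stable bias $\varphi$, and no dark counts or parasitic nonlinear processes. Table I also requires a single-frequency pump and low-loss cavities. Equation 12 uses ordinary SPDC light, whereas Eq. 15 needs entanglement between pairs, for which we do not provide a source. Equation 6 does not address higher-order coincidences.

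## IV. Materials and Methods

### A. Quantum Fisher information

We consider any finite set of sample modes with frequencies $\Omega_k\in[\omega_2,\omega_1]$. Because the carrier offset is uniform, the output state is unchanged if $\Omega_k$ is replaced by $\delta_k=\Omega_k-(\omega_1+\omega_2)/2$, where $|\delta_k|\le\Delta\omega/2$. By convexity of $Q$, we may then fix the phases $\theta$.

To obtain Eq. 7, we follow Refs. [19,20]. Removing the amplifier from the decomposition at Eq. 4 cannot lower $Q$. Purify the remaining loss with a beamsplitter. Phase shifts on the lost light do not affect the output, so one valid purification has generator

$$
H=\sum_k\delta_k\left(n_k^{\rm out}-\frac{\eta'}{1-\eta'}n_k^{\rm lost}\right)=\sum_k\delta_k\frac{n_k^{\rm out}-\eta'n_k}{1-\eta'}.
$$

Given the input numbers $n_k$, the $n_k^{\rm out}$ are independent binomial variables. Therefore

$$
Q\le4\langle H^2\rangle=\frac{4\eta'}{1-\eta'}\sum_k\delta_k^2\langle n_k\rangle\le\frac{\mu\eta'\Delta\omega^2}{1-\eta'}.
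$$

For Eq. 14, write the delayed probe in Schmidt form as $K|0\rangle$, with $K=\sum_{l=1}^R\sqrt{w_l}\,a_l^\dagger\otimes|l\rangle$. Its derivative is given by $\dot K=\sum_l\sqrt{w_l}\,b_l^\dagger\otimes|l\rangle$, where $[b_l,b_l^\dagger]\le\Delta\omega^2/4$. Put $g=1+n_B$ and $x=n_B/g$, and let $\rho_{\rm th}\propto x^{\hat n}$ be the background state. The output is $(1-\eta')\rho_0+\eta'\rho_1$, with

$$
\rho_0=\rho_{\rm th}\otimes\sum_lw_l|l\rangle\langle l|,\qquad\rho_1=K\rho_{\rm th}K^\dagger/g .
$$

For an observable $O$, we have $\partial_\tau\langle O\rangle=(2\eta'/g)\operatorname{Re}\zeta$, where $\zeta=\operatorname{tr}(O\dot K\rho_{\rm th}K^\dagger)$. Two applications of the Cauchy–Schwarz inequality give

$$
\begin{aligned}
|\zeta|^2&\le g\langle O^2\rangle_1\,\langle\dot K^\dagger\dot K\rangle_{\rm th}\le\tfrac14g^2\Delta\omega^2\langle O^2\rangle_1,\\
|\zeta|^2&\le\frac{\langle O^2\rangle_0}{x}\Big\langle\dot K^\dagger\dot K\sum_la_la_l^\dagger\Big\rangle_{\rm th}\le\tfrac14g^2\Delta\omega^2\,\frac{R+1}{x}\langle O^2\rangle_0 .
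\end{aligned}
$$

The second line, needed only for $n_B>0$, uses $K^\dagger\rho_0^{-1}K=x^{-1}\rho_{\rm th}^{-1}\sum_la_la_l^\dagger$. Its last step follows from Bessel's inequality and Wick's formula,

$$
\langle bb^\dagger aa^\dagger\rangle_{\rm th}=g^2[b,b^\dagger]+gn_B\,|[b,a^\dagger]|^2 .
$$

Combining the two lines,

$$
\langle O^2\rangle\ge\frac{(\partial_\tau\langle O\rangle)^2}{\eta'^2\Delta\omega^2}\left[\eta'+\frac{(1-\eta')x}{R+1}\right].
$$

Since $Q=\sup_O(\partial_\tau\langle O\rangle)^2/\langle O^2\rangle$ and $x/\eta'=n_B/\eta$, Eq. 14 follows.

### B. Classical Fisher information

Both analyses of the receiver reduce to one random linear filter. Let $X_j\ge0$ be independent and identically distributed, independent of $\theta$, with $\mathbb EX=1$ and $\mathbb EX^2\le2$. Set $\chi_j=\sqrt{\epsilon X_j}$ and $p=\sqrt{1-\epsilon}$. Define the lower-triangular matrix $T$ and the vector $u$ by

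$$
T_{jk}=\sqrt\epsilon\,\sin\chi_k\prod_{l=k+1}^{j}(p\cos\chi_l),\qquad u_j=\sum_{k\le j}T_{jk}\sqrt{X_k}\,e^{i\theta_k}. \tag{16}
$$

Let $\bar u$ and $\Xi$ be the mean and covariance matrix of $u$ at fixed $\theta$. Write $\mathcal A=\mathbb E\|u\|^2/J$, $\mathcal C=\mathbb E\|\bar u\|^2/J$ and $\mathcal D=\mathbb E\operatorname{tr}(TT^\dagger)/J$. The Supplementary Materials prove that

$$
\|T\|\le1,\qquad\beta\le\mathcal C\le\mathcal A\le1,\qquad\mathcal D\le\epsilon,\qquad\|\Xi\|\le48. \tag{17}
$$

After the pure loss $\eta'$, amplification maps $s$ to $\sqrt\Gamma\,s+\sqrt{\Gamma-1}\,v^\dagger$, with $v$ in vacuum. At high gain, the operator $\lambda s$ in Eq. 8 therefore becomes $\sqrt\epsilon\,\alpha$, where

$$
\alpha=\frac{s+v^\dagger}{\sqrt{1+\eta'N_S}} .
$$

Because $[\alpha,\alpha^\dagger]=0$, the $\alpha_{ij}$ can be treated as independent standard complex Gaussian variables. Gaussian conditioning, as in Ref. [11], leaves $r_{ij}$ in a displaced thermal state. Its mean is $\sqrt h\,e^{i(\theta_j+\omega_i\tau)}\alpha_{ij}^*$ and its thermal occupation is $\nu$, where

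$$
h=\frac{\eta'N_S(1+N_S)}{1+\eta'N_S},\qquad\nu=N_S-h .
$$

In particular, $\eta'N_S\le h\le\eta'N_S(1+N_S)$ and $\nu/h\le1/\eta'$.

Equation 8 is now a beamsplitter of angle $\sqrt\epsilon\,|\alpha_{ij}|$ between $c_i$ and $(\alpha_{ij}/|\alpha_{ij}|)\,r_{ij}$. Each cavity thus applies Eq. 16 with $X_j=|\alpha_{ij}|^2$. Its output has a Gaussian Glauber $P$ function with mean $m_i=\sqrt h\,e^{i\omega_i\tau}u^{(i)}$ and covariance $\Sigma_i=\nu T_iT_i^\dagger\le\nu$. The two colors are independent at fixed $\theta$, so

$$
\langle n_\pm\rangle=J\left(h\mathcal A+\nu\mathcal D\pm h\,\mathcal C\cos\Phi\right). \tag{18}
$$

Together with Eq. 17, this proves Eq. 11.

Let $\bar n=2J(h\mathcal A+\nu\mathcal D)$ be the mean total count. At $\cos\Phi=0$, the law of total variance splits $\operatorname{Var}Z$ into three terms.

1. Poisson counting noise contributes $\bar n$.

2. Thermal fluctuations at fixed $\alpha$ and $\theta$ contribute
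$$2\,\mathbb E\left[m_1^\dagger\Sigma_2m_1+m_2^\dagger\Sigma_1m_2+\operatorname{tr}\Sigma_1\Sigma_2\right]\le2\nu\bar n .$$

3. The conditional mean of $Z$ is $\pm2h\operatorname{Im}(u^{(2)\dagger}u^{(1)})$. At fixed $\theta$, this inner product has the real mean $\|\bar u\|^2$ and variance $2\bar u^\dagger\Xi\bar u+\operatorname{tr}\Xi^2\le96\,\mathbb E_X\|u\|^2$. The contribution is therefore at most $384h^2J\mathcal A\le192h\bar n$.

Thus $\operatorname{Var}Z\le f\bar n$. Inserting $|\partial_\tau\langle Z\rangle|=2Jh\,\mathcal C\Delta\omega$ and $\mu=2JN_S$ in Eq. 5 proves Eq. 12.

### C. Saturation of the Cramér–Rao bound

Now take one pair and any gain. With $\pi_k=\Gamma^{-1}(1-\Gamma^{-1})^k$, amplification acts on each sample mode as

$$
|0\rangle\to\sum_k\sqrt{\pi_k}\,|k\rangle_s|k\rangle_v,\qquad|1\rangle\to\sum_k\sqrt{\pi_k\frac{k+1}{\Gamma}}\,|k+1\rangle_s|k\rangle_v .
$$

The $v$ modes are discarded, so we may condition on their photon numbers $k_{ij}$. Under $\pi$, the variable $X=(k+1)/\Gamma$ has $\mathbb EX=1$ and $\mathbb EX^2=2-1/\Gamma$.

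With probability $\eta'$, the sample photon survives. The pair amplitude in each bin is then weighted by $\sqrt X$. Equation 8 rotates $|k+1\rangle_s|1\rangle_r|0\rangle_c$ toward $|k\rangle_s|0\rangle_r|1\rangle_c$ by the angle $\lambda\sqrt{k+1}=\sqrt{\epsilon X}$. Input $|i\rangle$ therefore produces the output amplitudes $e^{i\omega_i\tau}u^{(i)}/\sqrt J$, with $u$ given exactly by Eq. 16. After conversion, every sample mode holds $k_{ij}$ photons whichever color was sent. The amplifier thus retains no record of the color, and the two amplitudes interfere.

With probability $1-\eta'$, the sample photon is lost. Its partner then produces a click with probability $\mathcal D_0\le\mathbb E\sin^2(\lambda\sqrt k)\le\epsilon$, shared equally between the detectors. Averaging over the $k_{ij}$ gives Eq. 13 with $P=\eta'\mathcal A+(1-\eta')\mathcal D_0$.

For $n$ windows, each carrier phase is a global phase, and Eq. 13 acts separately on each qubit. Let $S_x$ and $S_y$ be the sums of the Pauli operators. At $\Phi=\pi/2$, any state with $\langle S_y\rangle=0$ gives

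$$
|\partial_\tau\langle Z\rangle|=\eta'\mathcal C\Delta\omega\,|\langle S_x\rangle|,\qquad\operatorname{Var}Z=nP+\eta'^2\mathcal C^2\left(\langle S_y^2\rangle-n\right). \tag{19}
$$

We use spin squeezing, the standard route to the pure-loss limit [21]. Take $n$ even and an odd integer $w\sim n^{1/3}$. Form the equal superposition of the symmetric Dicke states with $S_y=2m$ and $|m|\le(w-1)/2$, choosing their phases so that the matrix elements of $S_x$ between neighbors are positive. These elements equal $\tfrac12\sqrt{(n+1)^2-(2m+1)^2}$, so

$$
\langle S_y\rangle=0,\qquad\langle S_y^2\rangle=\frac{w^2-1}3,\qquad\langle S_x\rangle\ge\left(1-\frac1w\right)\sqrt{n^2-w^2}.
$$

Hence $\langle S_x\rangle/n\to1$ and $\langle S_y^2\rangle/n\to0$. With $\mu=n$, Eq. 19 gives $\mathcal I\to\eta'^2\mathcal C^2\Delta\omega^2/(P-\eta'^2\mathcal C^2)$, which proves Eq. 15.

### D. Modeling the effect of loss

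Suppose that the reference transmission, cavity escape efficiency and detector efficiency have product $\xi$. In Sec. IV B this replaces $(h,\nu)$ by $(\xi h,\xi\nu)$. Equation 11 is unchanged, and the bound in Eq. 12 is multiplied by $\xi$. Excess amplifier noise, referred to the input, adds to $n_B$.

If loss or background differs between the colors, we impose Eq. 9 on each color separately. The interference term in Eq. 18 becomes $\sqrt{h_1h_2}\,\mathcal C\cos\Phi$. The fringe does not shift, and adjusting the pump split restores $h_1=h_2$.

### E. Modeling the effect of background

We now prove Eq. 6. Let $(s_a,r_a)$ be independent two-mode squeezed pairs with occupations $N_a\le N_S$ and sample frequencies $\Omega_a=z_a\omega_1+(1-z_a)\omega_2$, where $0\le z_a\le1$. Then $\mu=\sum_aN_a$. It suffices to treat fixed phases $\theta_a$, since averaging over them cannot raise $\mathcal I$ above a bound valid for each value.

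Apart from vacuum terms, the detected modes are $d_k=\sum_a(U_{ka}s_a+W_{ka}r_a)$. We allow detection of all the network's outputs, so $U^\dagger U=W^\dagger W=1$ and $U^\dagger W=0$. Consider

$$
Z=\sum_kx_kn_k+\tfrac12\sum_{kl}y_{kl}\,(n_kn_l-\delta_{kl}n_k),
$$

with real $x$ and real symmetric $y$, and let $C_{kl}=\langle d_k^\dagger d_l^\dagger d_ld_k\rangle$.

Each returned mode and its partner have a nonnegative $P$ function if $N_a(n_B+\eta N_a)\ge\eta N_a(1+N_a)$. This holds for $\eta\le n_B$. Conditional on the classical fields, the counts are then independent Poisson variables with means $I_k$.

The quadratic terms $(n_k-I_k)(n_l-I_l)-\delta_{kl}n_k$, for $k\le l$, are conditionally orthogonal to one another and to all linear terms. Their variances are $(1+\delta_{kl})I_kI_l$. Therefore $\operatorname{Var}Z\ge\frac12\sum_{kl}y_{kl}^2C_{kl}$. The mean singles do not depend on $\tau$, so the Cauchy–Schwarz inequality gives

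$$
\mu\mathcal I\le\frac12\sum_{kl}\frac{(\partial_\tau C_{kl})^2}{C_{kl}} . \tag{20}
$$

Fix $k,l$ and define $A_{ab}=(U_{ka}W_{lb}+U_{la}W_{kb})\sqrt{N_b}$. This matrix has rank at most two, a restriction familiar from linear-optical Bell measurements [22]. The pair amplitude is

$$
m=\langle d_kd_l\rangle=\sum_aA_{aa}\sqrt{\eta(1+N_a)}\,e^{i(\theta_a+\Omega_a\tau)} .
$$

Wick's theorem expresses $C_{kl}$ as $|m|^2+\sum_{ab}(n_B+\eta N_a)|A_{ab}|^2$, plus nonnegative terms in which both photons come from the same arm. Thus

$$
C_{kl}\ge|m|^2+n_B\|A\|_F^2 . \tag{21}
$$

Split $m=m'+m''$ by weighting its terms with $z_a$ and $1-z_a$, and put $\tilde m=m'-m''$. Then

$$
\gamma\equiv\frac{|\partial_\tau C_{kl}|}{\Delta\omega}=2\,|\operatorname{Im}(m'm''^*)|\le|m|\,|\tilde m| .
$$

The rank restriction gives $\sum_a|A_{aa}|\le\|A\|_1\le\sqrt2\,\|A\|_F$. Hence also $\gamma\le\frac12(|m'|+|m''|)^2\le\tilde\eta\|A\|_F^2$.

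With $b=n_B/\tilde\eta$, Eq. 21 now implies $C_{kl}\ge|m|^2+b\gamma$. For $\gamma>0$, monotonicity in $\gamma$ and convexity of the reciprocal give

$$
\frac{\gamma^2}{C_{kl}}\le\frac{|m|\,|\tilde m|^2}{|m|+b|\tilde m|}\le\frac{|\tilde m|^2+b\,|m|\,|\tilde m|}{(1+b)^2}.
$$

The orthogonality relations for $U$ and $W$ bound both $\sum_{kl}|m|^2$ and $\sum_{kl}|\tilde m|^2$ by $2\tilde\eta\mu$. Summing in Eq. 20 yields $\mathcal I\le\tilde\eta\Delta\omega^2/(1+b)$, which is Eq. 6.

## References

1. C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).
2. Z. Y. Ou and L. Mandel, Phys. Rev. Lett. **61**, 54 (1988); Y. Chen *et al.*, npj Quantum Inf. **5**, 43 (2019).
3. C. P. Lualdi *et al.*, arXiv:2505.15956.
4. Y. Zhang *et al.*, arXiv:2607.16849.
5. J. Defant, A. G. Magnoni, M. A. Larotonda, and L. T. Knoll, arXiv:2610.22023.
6. S. Lloyd, Science **321**, 1463 (2008); S.-H. Tan *et al.*, Phys. Rev. Lett. **101**, 253601 (2008).
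7. B. Dayan *et al.*, Phys. Rev. Lett. **94**, 043602 (2005); N. Nechushtan *et al.*, arXiv:2503.03583.
8. S. Sensarn, I. Ali-Khan, G. Y. Yin, and S. E. Harris, Phys. Rev. Lett. **102**, 053602 (2009).
9. Q. Zhuang, Z. Zhang, and J. H. Shapiro, Phys. Rev. Lett. **118**, 040801 (2017).
10. S. Guha and B. I. Erkmen, Phys. Rev. A **80**, 052310 (2009).
11. H. Shi, B. Zhang, and Q. Zhuang, arXiv:2207.06609.
12. H. Shi, B. Zhang, J. H. Shapiro, Z. Zhang, and Q. Zhuang, arXiv:2309.12629.
13. X. Chen and Q. Zhuang, arXiv:2212.08190.
14. X. Chen and Z. Ye, arXiv:2503.00176.
15. C. N. Gagatsos, B. A. Bash, S. Guha, and A. Datta, Phys. Rev. A **96**, 062306 (2017).
16. T. C. Ralph, Opt. Lett. **24**, 348 (1999).
17. H. Liu *et al.*, Nat. Commun. **14**, 5344 (2023).
18. D. V. Reddy and M. G. Raymer, Opt. Express **26**, 28091 (2018).
19. B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).
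20. R. Nair and M. Gu, Optica **7**, 771 (2020).
21. M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993); R. Demkowicz-Dobrzański, M. Jarzyna, and J. Kołodyński, Prog. Opt. **60**, 345 (2015).
22. J. Calsamiglia, Phys. Rev. A **65**, 030301(R) (2002).
23. M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I, Theorems VIII.21 and VIII.25.

## Supplementary Materials

### Cavity response

We prove Eq. 17. The matrix $T$ is a block of a product of beamsplitter rotations, so $\|T\|\le1$. It follows that $\|u\|^2\le\sum_kX_k$ and $\mathcal A\le1$. Jensen's inequality gives $\mathcal C\le\mathcal A$. Since $\epsilon\sum_{k\ge0}p^{2k}=1$, we have $\sum_jT_{jk}^2\le\sin^2\chi_k\le\epsilon X_k$, and hence $\mathcal D\le\epsilon$.

Independence of the $X_j$ gives

$$
\bar u_j=\sqrt\epsilon\,\bar S\sum_{k=0}^{j-1}\kappa^ke^{i\theta_{j-k}},\qquad\bar S=\mathbb E[\sqrt X\sin\chi],\qquad\kappa=p\,\mathbb E\cos\chi .
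$$

From $\sin\chi\ge\chi-\chi^3/6$ we obtain $\bar S\ge\sqrt\epsilon\,(1-\epsilon/3)$. From $\mathbb E\cos\chi\ge1-\epsilon/2\ge p$ we obtain $1-\epsilon\le\kappa\le p$. Equation 3 then implies

$$
\begin{aligned}
\frac1J\sum_j\mathbb E\operatorname{Re}(e^{-i\theta_j}\bar u_j)&\ge\left(1-\frac\epsilon3\right)\sum_{k\ge0}\epsilon(1-\epsilon)^k\max\left(0,1-\frac kL\right)\\
&\ge\left(1-\frac1{3M}\right)\left(1-\frac ML\right).
\end{aligned}
$$

The square of the left side is at most $\mathcal C$, so $\mathcal C\ge\beta$.

For the covariance, fix $\theta$ and put $y_j=u_j/\sqrt\epsilon$, with $y_0=0$. Then $y_j-\bar y_j=\kappa(y_{j-1}-\bar y_{j-1})+e_j$, where

$$
e_j=p\,(\cos\chi_j-\mathbb E\cos\chi)\,y_{j-1}+(\sqrt{X_j}\sin\chi_j-\bar S)\,e^{i\theta_j}.
$$

Each $e_j$ has zero mean given $X_1,\dots,X_{j-1}$, so the $e_j$ are uncorrelated. Writing $\|\cdot\|_2$ for the root mean square and using $1-p\ge\epsilon/2$, we have

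$$
\|\sqrt X\sin\chi\|_2\le\sqrt{2\epsilon},\qquad\|y_j\|_2\le\frac{\sqrt{2\epsilon}}{1-p}\le\sqrt{\frac8\epsilon},\qquad\|1-\cos\chi\|_2\le\frac\epsilon{\sqrt2}.
$$

Since $\chi_j$ and $y_{j-1}$ are independent, $\mathbb E|e_j|^2\le(2+\sqrt2)^2\epsilon\le12\epsilon$. The linear map from $e$ to $u-\bar u$ has norm at most $\sqrt\epsilon/(1-\kappa)\le2/\sqrt\epsilon$. Therefore $\|\Xi\|\le48$.

### High-gain limit

Fix $J$ and $M$. The receiver conserves the total photon number in the reference, cavity and output modes. In each sector of this number, the generator of Eq. 8 is linear in $s+\sqrt{1-1/\Gamma}\,v^\dagger$ and its adjoint. By Eq. 9, its coefficients are bounded operators independent of $\Gamma$.

Vectors with finitely many photons are analytic for each such generator and for its limit as $\Gamma\to\infty$. They form a common core on which the generators converge, so the unitaries converge strongly [23]. The count distribution therefore converges.

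The total count never exceeds the initial number of reference photons, whose moments are finite and independent of $\Gamma$. Means and variances consequently converge as well. The same holds for $\partial_\tau\langle Z\rangle$, because the delay acts only as a relative phase between the two outputs, making $\langle Z\rangle$ sinusoidal in $\Phi$ at every gain.
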